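\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\pair}[1]{\langle#1\rangle_\pi}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pichat}{\widehat{\operatorname{Pic}}}

\def\qq{\mathbb{Q}}
\def\rr{\mathbb{R}}
\def\zz{\mathbb{Z}}
\def\LL{\mathcal{L}}
\def\oo{\mathcal{O}}
\def\h{\mathrm{h}}
\def\Lhat{\hat{\LL}}
\def\ahat{\hat{\alpha}}
\def\what{\hat{\omega}}
\def\that{\hat{\theta}}
\def\Dhat{\hat{\Delta}}
\def\Phat{\hat{P}}

\numberwithin{equation}{section}

\begin{document}

\title[Heights of tautological cycles as quadratic forms]{Heights of tautological cycles on jacobians as quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of de Jong's theorem on the N\'eron-Tate heights of the cycles $m_1X+\cdots+m_rX$ on the jacobian of a curve $X$ over a number field. The proof also yields the closed formula for these heights found by Wilms. The first three terms of a binomial expansion show that the height is a symmetric quadratic form in $(m_1,\ldots,m_r)$, whose two coefficients can be read off from the cases $r=1$ and $r=2$. This replaces the calculus of graphs used in both earlier proofs.
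\end{abstract}

\maketitle

\thispagestyle{empty}

\section{Introduction}

The purpose of this paper is to compute the N\'eron-Tate heights of the tautological cycles $Z_{m,\alpha}$ on a jacobian without any combinatorics. We do this by letting the tuple $m$ vary. The height then turns out to be a quadratic form in $m$, and its determination is reduced to a calculation on the square of the curve.

Let $X$ be a smooth projective geometrically connected curve of genus $g\geq 2$ over a number field $k$ of degree $d_k$, and suppose that $X$ has semistable reduction. Write $J$ for its jacobian, $\LL$ for a symmetric ample line bundle in the class of the principal polarization, and $\h'_\LL$ for the associated N\'eron-Tate height of subvarieties of $J$. Given a divisor $\alpha$ of degree one on $X$ and a tuple $m\in\zz^r$, we denote by $Z_{m,\alpha}$ the image of
\[ f_m\colon X^r\longrightarrow J\,,\qquad (x_1,\ldots,x_r)\mapsto \sum_{i=1}^r m_i\,[x_i-\alpha]\,. \]
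The Abel-Jacobi curves, the difference surface and the theta divisors are of this form.

Three invariants govern the heights of these cycles. The first is the self-intersection $\what^2$ of the admissible dualizing sheaf of S.~Zhang \cite{zhadm}. The second is the sum
\[ \varphi(X)=\sum_{v\in M(k)}\varphi(X_v)\log Nv \]
of the local invariants defined in \cite[Theorem~1.3.1]{zhgs}. Here $M(k)$ consists of the finite places of $k$, for which $Nv$ is the order of the residue field, and of the complex embeddings of $k$, for which $\log Nv=1$. The third is the height of the point $x_\alpha=\alpha-K_X/(2g-2)$ of $J(k)\otimes\qq$, with $K_X$ a canonical divisor.

The first part of the next statement is the main theorem of R.~de Jong's paper \cite[Theorem~1.1]{dj}. The values of the coefficients are due to R.~Wilms \cite[Theorem~1.1]{wiself}.

\begin{thm} \label{main}
Let $g\geq 2$ and $0\leq r\leq g$, and let $m\in(\zz\setminus\{0\})^r$. There are $a,b,c\in\qq$, depending on $m$ and $g$ alone, such that
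\[ \h'_\LL(Z_{m,\alpha})=\frac{1}{d_k}\left(a\,\what^2+b\,\varphi(X)\right)+c\,\h'_\LL(x_\alpha) \]
for all $k$, $X$ and $\alpha$ as above. For $r=0$ and $r=g$ one can take $a=b=c=0$. For $0<r<g$, put $S=\sum_i m_i^2$ and $T=\sum_{i<j}m_im_j$. Then one can take
\[ b=\frac{(g-r)\,T}{6g(g-1)(g-2)}\,,\quad
a=\frac{(g-r)\,S}{8(g-1)^2}-\frac{2g+1}{2g-2}\,b\,,\quad
c=\frac{g-r}{g}\Big(\sum_i m_i\Big)^2, \]
where $b$ is to be read as $0$ if $r=1$.
\end{thm}

De Jong's proof expands an arithmetic self-intersection number on $X^r$ into monomials and, following \cite{widelta}, attaches a labelled graph to each monomial. It then splits the graphs into components, contracts these by three rules, and classifies the graphs that remain. The outcome is an algorithm for $a$, $b$ and $c$. Wilms refines the graphical method to express a general class of intersection numbers on $X^r$ as sums over permutations and set partitions, and obtains the closed formula by evaluating these sums.

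We use the following structural statement instead. It is visible in Wilms's formula after the fact. Our contribution is the observation that it has a direct proof, and that it leaves almost nothing to compute.

\begin{thm} \label{quadratic}
Fix $X$ and $\alpha$. For $1\leq r\leq g$ there is a real quadratic form $H_r$ in $r$ variables, invariant under permutations, such that $\h'_\LL(Z_{m,\alpha})=H_r(m)$ for all $m\in(\zz\setminus\{0\})^r$. For $2\leq r\leq g$ we have
\[ H_r(m_1,\ldots,m_{r-1},0)=\frac{g-r}{g-r+1}\,H_{r-1}(m_1,\ldots,m_{r-1})\,. \]
\end{thm}

The reason is that the height is a quotient of two forms in $m$, of degrees $2r+2$ and $2r$, and both vanish to order at least two along each hyperplane $m_i=0$. The denominator is therefore a constant times $(m_1\cdots m_r)^2$, and it divides the numerator. The recursion comes from comparing the coefficients of $m_r^2$. As a symmetric quadratic form is determined by its coefficients at $m_1^2$ and $m_1m_2$, all the $H_r$ are determined by $H_1$ and $H_2$.

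No result of \cite{dj} or \cite{wiself} is assumed. We share with these papers their foundations, namely the intersection theory of adelic line bundles, Zhang's admissible metrics, and Zhang's integral formula for $\varphi(X_v)$. The last of these serves only to identify one intersection number on $X^2$. We also borrow some ideas from them. The line bundle $\Phat$ of Section~\ref{sec:admissible} is, up to sign, the modified diagonal used in \cite{zhgs} and \cite{wiself}. Proposition~\ref{pullback} appears in \cite{wiself} and, in an equivalent form, in \cite[Section~6]{dj}. Proposition~\ref{projector} is a version of the contraction rules of \cite[Section~7]{dj}, and the calculation in Section~\ref{sec:surfaces} is a variant of those in \cite[Section~8]{dj}. We include proofs of all of these. The double zero at $m_i=0$ mirrors A.~Beauville's decomposition $[n]_*X=\sum_{s\geq 0}n^{2+s}X_{(s)}$ in the Chow group of $J$, see \cite{be}, although we make no use of that decomposition. We do not reprove Wilms's more general formula for mixed intersection numbers.

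Section~\ref{sec:integrable} lists the facts from intersection theory that we need. In Section~\ref{sec:admissible} we recall admissible metrics and describe the pullback of the polarization to $X^r$. Theorem~\ref{quadratic} is proved in Section~\ref{sec:quadratic}. Section~\ref{sec:surfaces} treats $r=1$ and $r=2$, and Section~\ref{sec:proof} puts the pieces together. In Section~\ref{sec:theta} we specialize to the difference surface and the theta divisor.

The numbers $\what^2/d_k$ and $\varphi(X)/d_k$ and all heights are unchanged when $k$ is replaced by a finite extension. We may and do assume that $X(k)\neq\emptyset$ and that $\LL$ is defined over $k$.

\section{Integrable line bundles} \label{sec:integrable}

Everything in this section is general theory. We refer to \cite[Sections~1--3]{zhsmall} for intersection numbers and heights, and to \cite[Theorem~4.1.3 and Section~4.6]{yz} for the Deligne pairing.

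Let $Y$ be a projective variety of dimension $n$ over $k$. An integrable line bundle on $Y$ carries a metric $\|\cdot\|_v$ for each $v\in M(k)$. The absolute values are normalized by $|p|_v=p^{-[k_v:\qq_p]}$ if $v$ divides $p$, and are the usual ones at the complex embeddings. We write tensor products additively. Let $\Pichat(Y)$ be the group of isometry classes of integrable line bundles on $Y$, tensored with $\qq$, modulo the pullbacks of bundles of arithmetic degree zero on $\Spec k$. The arithmetic degree identifies $\Pichat(\Spec k)$ with $\rr$. By pullback, a real number thus defines a \emph{constant} class in $\Pichat(Y)$.

For $e\in\{n,n+1\}$ and $M_1,\ldots,M_e\in\Pichat(Y)$ we have an intersection number $M_1\cdots M_e\in\rr$. For $e=n$ it is the geometric intersection number of the underlying bundles, and for $e=n+1$ it is the arithmetic one. Both are symmetric and multilinear, and under pullback along a generically finite surjection both are multiplied by its degree. For a constant class $C$ the number $C\cdot M_1\cdots M_n$ is $C$ times the geometric number $M_1\cdots M_n$.

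Rigidify $\LL$ at the origin. It has a unique integrable metric for which the isomorphism $[2]^*\LL\cong\LL^{\otimes 4}$ of rigidified bundles is an isometry. Call the resulting metrized bundle $\Lhat$. The N\'eron-Tate height of a subvariety $Z\subset J$ of dimension $n$ is
\begin{equation} \label{height}
\h'_\LL(Z)=\frac{(\Lhat|_Z)^{n+1}}{d_k\,(n+1)\,(\Lhat|_Z)^n}\,.
\end{equation}
It satisfies $\h'_\LL([2]Z)=4\,\h'_\LL(Z)$. In particular both $\{0\}$ and $J$ have height zero.

Now let $Y$ be smooth, and let $\pi\colon Y\times X\to Y$ be the projection. For $F\in\Pichat(Y\times X)$ let $\deg_\pi F$ be the degree of $F$ on the fibers. The Deligne pairing is a symmetric bilinear map $(F,G)\mapsto\pair{F,G}$ from $\Pichat(Y\times X)^2$ to $\Pichat(Y)$. It commutes with base change in $Y$, and for $Y=\Spec k$ it is the arithmetic intersection number on $X$. For $M,M_i\in\Pichat(Y)$ and $e\in\{n+1,n+2\}$ one has the projection formulae \cite[Lemma~4.6.1]{yz}
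\begin{align}
\pair{\pi^*M,F}&=(\deg_\pi F)\,M\,, \label{projone}\\
\pi^*M_1\cdots\pi^*M_{e-2}\cdot F\cdot G&=M_1\cdots M_{e-2}\cdot\pair{F,G}\,. \label{projtwo}
\end{align}
Suppose that the underlying bundle of $F$ is $\oo(s(Y))$ for a section $s$ of $\pi$. Then $\langle 1,t\rangle\mapsto s^*t$, for $t$ a local section of $G$, identifies the bundles underlying $\pair{F,G}$ and $s^*G$. At a point $y\in Y(\bar{k}_v)$ the two metrics are related by
\begin{equation} \label{metric}
\log\|\langle 1,t\rangle\|_v(y)=\log\|t\|_v(s(y))+\int_{\{y\}\times X}\log\|1\|_v\,c_1(G)_v\,.
\end{equation}
Integrals at $v$ are always taken over the associated complex or Berkovich analytic space.

\section{Admissible bundles} \label{sec:admissible}

For each $v\in M(k)$ there is a canonical probability measure $\mu_v$ on the analytic space of $X_v$. A metrized line bundle on $X_v$ is \emph{admissible} if its curvature is its degree times $\mu_v$. Admissibility is preserved by tensor products and duals, and an admissible metric on the trivial bundle is constant. Each line bundle on $X$ has an integrable metric that is admissible at all $v$.

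The dualizing sheaf has a distinguished such metric, giving $\what\in\Pichat(X)$. The bundle $\oo(\Delta)$ of the diagonal has a distinguished symmetric integrable metric, giving $\Dhat\in\Pichat(X^2)$. We use the following basic properties, for which see \cite[Sections~4 and~5.4]{zhadm}, \cite{heinz} and the appendix of \cite{yuan}.
\begin{enumerate}
\item[(A1)] For $x\in X(\bar{k}_v)$ the restriction of $\Dhat$ to $\{x\}\times X$ is admissible, and $\int\log\|1\|_v(x,\cdot)\,\mu_v=0$. The restriction of $\Dhat$ to the diagonal is $-\what$.
\item[(A2)] For each divisor $\beta$ of degree one on $X$ over $\bar{k}_v$, the pullback of $\Lhat$ along $y\mapsto[y-\beta]$ is admissible at $v$.
\item[(A3)] (Hodge index theorem.) If $\hat{D}\in\Pichat(X)$ is admissible of degree zero, then $\hat{D}^2=-2d_k\,\h'_\LL([D])$.
\end{enumerate}
Let $u\colon Y\to X$ be a morphism, and let $G\in\Pichat(Y\times X)$ be admissible on the fibers of $\pi$. For $F=(u\times\mathrm{id})^*\Dhat$ the integral in (\ref{metric}) vanishes by (A1). Hence
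\begin{equation} \label{section}
\pair{(u\times\mathrm{id})^*\Dhat,G}=(\mathrm{id},u)^*G\,.
\end{equation}

On a power of $X$ or $J$, a subscript $i$ on a line bundle denotes pullback along $x\mapsto x_i$. A subscript $ij$ denotes pullback along $x\mapsto(x_i,x_j)$, where $i=j$ is allowed. Choose an admissible metric on $\oo(\alpha)$ and call the result $\ahat$. Adding a constant $C$ to $\ahat$ adds $2C$ to $\ahat^2$, so we can arrange that $\ahat^2=0$. Put
\[ \Phat=\ahat_1+\ahat_2-\Dhat\in\Pichat(X^2)\,,\qquad \that=\ahat+\tfrac12\what\in\Pichat(X)\,. \]
Then $\Phat$ is symmetric and has degree zero on the fibers of both projections, $\that$ has degree $g$, and $\Phat_{ii}=2\that_i$ by (A1).

\begin{prop} \label{pullback}
For all $m\in\zz^r$ we have $f_m^*\Lhat=\frac12\sum_{i,j=1}^r m_im_j\,\Phat_{ij}$ in $\Pichat(X^r)$.
\end{prop}

\begin{proof}
Let $\sigma_m\colon J^r\to J$ be the map $z\mapsto\sum m_iz_i$, and put $\hat{B}=\sigma_{(1,1)}^*\Lhat-\Lhat_1-\Lhat_2$ on $J^2$. The rigidified bundle
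\[ \hat{E}=2\,\sigma_m^*\Lhat-\sum_{i,j}m_im_j\,\hat{B}_{ij} \]
on $J^r$ is trivial, by the theorem of the cube and the symmetry of $\LL$. Let $\varepsilon$ be the trivialization that extends the rigidification. The isometry $[2]^*\hat{E}\cong 4\hat{E}$ shows that the bounded function $\log\|\varepsilon\|_v$ is multiplied by $4$ under $z\mapsto 2z$. So this function vanishes, and $\hat{E}=0$. Let $\iota\colon X\to J$ be the map $x\mapsto[x-\alpha]$, and put $\hat{Q}=(\iota\times\iota)^*\hat{B}$. It remains to prove that $\hat{Q}=\Phat$.

Up to a constant, the restriction of $\hat{Q}$ to a slice $\{x\}\times X$ is $\iota^*t_{\iota(x)}^*\Lhat-\iota^*\Lhat$, where $t$ denotes translation. This is admissible by (A2), and its underlying bundle is $\oo(\alpha-x)$ by the autoduality of the jacobian \cite[Section~6]{milne}. The restriction of $\Phat$ has the same two properties, and by symmetry the same goes for the slices $X\times\{x\}$. By the seesaw principle the bundle underlying $\hat{Q}-\Phat$ is trivial. At each $v$ its metric is constant along both families of slices. Thus $\hat{Q}-\Phat$ is a constant class.

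To evaluate the constant, restrict to a point $(x,x)$ with $x\in X(k)$. Let $\hat{x}$ be the restriction of $\Dhat$ to $\{x\}\times X$. Using (\ref{section}) for $Y=\Spec k$, then $\ahat^2=0$, then (A3), we get
\[ (x,x)^*\Phat=2\,\hat{x}\cdot\ahat-\hat{x}^2=-(\hat{x}-\ahat)^2=2d_k\,\h'_\LL(\iota(x))\,. \]
This equals $(x,x)^*\hat{Q}$, because $\hat{B}$ restricts to $2\Lhat$ on the diagonal of $J^2$.
\end{proof}

\begin{prop} \label{projector}
Let $\pi\colon X^r\to X^{r-1}$ forget the last coordinate. For all $i,j<r$ we have $\pair{\Phat_{ir},\Phat_{jr}}=-\Phat_{ij}$.
\end{prop}

\begin{proof}
Both arguments have degree zero on the fibers. By (\ref{projone}) we may therefore drop their summands $\ahat_i$ and $\ahat_j$, which come from the base. Then (\ref{section}) gives
\[ \pair{\ahat_r-\Dhat_{ir},\,\ahat_r-\Dhat_{jr}}=\ahat^2-\ahat_j-\ahat_i+\Dhat_{ij}=-\Phat_{ij}\,. \qedhere \]
\end{proof}

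\section{Proof of Theorem \ref{quadratic}} \label{sec:quadratic}

For $r\geq 1$ and $m\in\zz^r$, with zero entries permitted, consider the geometric and the arithmetic self-intersection numbers
\[ D_r(m)=(f_m^*\Lhat)^r\,,\qquad I_r(m)=(f_m^*\Lhat)^{r+1} \]
on $X^r$. By Proposition~\ref{pullback} these are homogeneous polynomials in $m$ with real coefficients, of degrees $2r$ and $2r+2$. They are symmetric, since a permutation of the factors is an automorphism of $X^r$. For $r=1$ we have
\begin{equation} \label{start}
D_1=g\,m_1^2\,,\qquad I_1=\that^2\,m_1^4\,.
\end{equation}

\begin{prop} \label{expansion}
Let $r\geq 2$ and write $m'=(m_1,\ldots,m_{r-1})$. Modulo $m_r^3$ we have
\begin{align*}
D_r(m)&\equiv r(g-r+1)\,D_{r-1}(m')\,m_r^2\,,\\
I_r(m)&\equiv (r+1)(g-r)\,I_{r-1}(m')\,m_r^2\,.
\end{align*}
\end{prop}

\begin{proof}
Let $\pi\colon X^r\to X^{r-1}$ be as above. Put $M=f_{m'}^*\Lhat$ and $N=\sum_{i<r}m_i\Phat_{ir}$. Propositions~\ref{pullback} and~\ref{projector} give
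\[ f_m^*\Lhat=\pi^*M+m_rN+m_r^2\,\that_r\,,\qquad \pair{N,N}=-\sum_{i,j<r}m_im_j\Phat_{ij}=-2M\,. \]
Let $e\in\{r,r+1\}$. Modulo $m_r^3$ the number $(f_m^*\Lhat)^e$ equals
\[ (\pi^*M)^{e-1}\cdot\left(\pi^*M+e\,m_rN+e\,m_r^2\,\that_r\right)+\binom{e}{2}m_r^2\,(\pi^*M)^{e-2}\cdot N^2\,. \]
The classes $\pi^*M$, $N$ and $\that_r$ have degrees $0$, $0$ and $g$ on the fibers of $\pi$. So by (\ref{projone}) and (\ref{projtwo}) the first term is $eg\,m_r^2\,M^{e-1}$. By (\ref{projtwo}) the second term is $-e(e-1)\,m_r^2\,M^{e-1}$. Their sum is $e(g-e+1)\,m_r^2\,M^{e-1}$. Now take $e=r$ and $e=r+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{quadratic}]
By (\ref{start}) and Proposition~\ref{expansion}, both $D_r$ and $I_r$ are divisible by $m_r^2$. Being symmetric, they are divisible by $(m_1\cdots m_r)^2$. Since $D_r$ has degree $2r$, we get $D_r=\gamma_r\,(m_1\cdots m_r)^2$ for a constant $\gamma_r$. We have $\gamma_1=g$ and $\gamma_r=r(g-r+1)\gamma_{r-1}$, so $\gamma_r>0$ for $1\leq r\leq g$. For these $r$ the quotient
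\[ H_r=\frac{I_r}{d_k\,(r+1)\,D_r} \]
is therefore a symmetric homogeneous polynomial of degree two.

If no $m_i$ is zero then $D_r(m)>0$, so $f_m$ is generically finite onto $Z_{m,\alpha}$. Its degree cancels from the quotient $I_r(m)/D_r(m)$, and (\ref{height}) gives $H_r(m)=\h'_\LL(Z_{m,\alpha})$. Finally, for $r\geq 2$, divide $I_r$ and $D_r$ by $m_r^2$ and set $m_r=0$. Proposition~\ref{expansion} yields
\[ H_r(m',0)=\frac{(g-r)\,I_{r-1}(m')}{d_k\,r(g-r+1)\,D_{r-1}(m')}=\frac{g-r}{g-r+1}\,H_{r-1}(m')\,. \qedhere \]
\end{proof}

\section{Curves and surfaces} \label{sec:surfaces}

Let $s_r$ be the coefficient of $m_1^2$ in $H_r$, and for $r\geq 2$ let $t_r$ be the coefficient of $m_1m_2$. In this section we compute $s_1$ and $t_2$.

The invariant $\varphi$ enters through Zhang's local formula
\[ \int_{X^2}\log\|1\|_v\,c_1(\Dhat)_v^2=\varphi(X_v)\log Nv\,, \]
where $1$ is the canonical section of $\oo(\Delta)$. This is \cite[Proposition~2.5.3]{zhgs} at the complex embeddings and \cite[Lemma~3.5.4]{zhgs} at the finite places. The induction formula for arithmetic intersection numbers \cite{clt} says that $\Dhat^3$ is the self-intersection of $\Dhat$ on the divisor of the section $1$, minus the sum of these integrals. By (A1) we obtain, as in \cite[Proposition~7.1]{dj},
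\begin{equation} \label{triple}
\Dhat^3=\what^2-\varphi(X)\,.
\end{equation}

\begin{prop} \label{coefficients}
We have
\begin{align*}
s_1&=\frac{\what^2}{8(g-1)d_k}+\frac{g-1}{g}\,\h'_\LL(x_\alpha)\,,\\
t_2&=\frac{1}{6g(g-1)d_k}\left(\varphi(X)-\frac{2g+1}{2g-2}\,\what^2\right)+\frac{2(g-2)}{g}\,\h'_\LL(x_\alpha)\,.
\end{align*}
\end{prop}

\begin{proof}
Put $\rho=\ahat\cdot\what$. From $\ahat^2=0$ we get $\ahat\cdot\that=\frac12\rho$ and $\that^2=\frac14\what^2+\rho$. Property (A3), applied to $\ahat-\what/(2g-2)$, reads
\begin{equation} \label{rho}
\rho=\frac{\what^2}{4(g-1)}+2(g-1)\,d_k\,\h'_\LL(x_\alpha)\,.
\end{equation}
By (\ref{start}) we have $s_1=\that^2/(2g\,d_k)$, and the first formula follows.

Next, we have
\[ D_2=2g(g-1)\,m_1^2m_2^2\,,\qquad I_2=\big(m_1^2\,\that_1+m_1m_2\,\Phat+m_2^2\,\that_2\big)^3. \]
Taking the coefficient of $m_1^3m_2^3$ in the identity $3d_k\,D_2H_2=I_2$ gives
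\[ 6g(g-1)\,d_k\,t_2=\Phat^3+6\,\that_1\cdot\that_2\cdot\Phat\,. \]
We evaluate both terms along the first projection $\pi\colon X^2\to X$. Put $A=\ahat_1+\ahat_2$, so that $\Phat=A-\Dhat$. By (\ref{projone}) and (\ref{section}) we have
\[ \pair{A,A}=\pair{\Dhat,A}=2\ahat\,,\qquad \pair{\Dhat,\Dhat}=-\what\,,\qquad \pair{\Phat,\that_2}=g\,\ahat+\tfrac12\rho-\that\,, \]
where $\frac12\rho=\pair{\ahat_2,\that_2}$ is a constant class. If $F$ and $G$ are invariant under the exchange of the two factors, then $A\cdot F\cdot G=2\,\ahat\cdot\pair{F,G}$ by (\ref{projtwo}). Thus $A^3=A^2\cdot\Dhat=0$ and $A\cdot\Dhat^2=-2\rho$. With (\ref{triple}) we find
\begin{equation} \label{Pcube}
\Phat^3=3\,A\cdot\Dhat^2-\Dhat^3=\varphi(X)-\what^2-6\rho\,.
\end{equation}
Again by (\ref{projtwo}),
\[ \that_1\cdot\that_2\cdot\Phat=\that\cdot\left(g\,\ahat+\tfrac12\rho-\that\right)=g\rho-\that^2=(g-1)\rho-\tfrac14\what^2\,. \]
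Hence $6g(g-1)\,d_k\,t_2=\varphi(X)-\frac52\what^2+6(g-2)\rho$. Substituting (\ref{rho}) gives the second formula.
\end{proof}

\begin{remark}
By (\ref{rho}) and (\ref{Pcube}), the number $-\Phat^3$ agrees with Zhang's expression \cite[Theorem~1.3.1]{zhgs} for the height of the Gross-Schoen cycle based at $\alpha$. This is as it should be, by \cite[Theorem~2.3.5]{zhgs}.
\end{remark}

\section{Proof of Theorem \ref{main}} \label{sec:proof}

For $r=0$ we have $Z_{m,\alpha}=\{0\}$. For $r=g$ we have $Z_{m,\alpha}=J$, because $f_m$ is generically finite. In both cases the height is zero.

Let $0<r<g$. By symmetry $H_r(m)=s_rS+t_rT$, the second term being absent if $r=1$. In the recursion of Theorem~\ref{quadratic} compare the coefficients of $m_1^2$ for $r\geq 2$, and those of $m_1m_2$ for $r\geq 3$. The factors telescope, and we get
\[ s_r=\frac{g-r}{g-1}\,s_1\quad(r\geq 1)\,,\qquad t_r=\frac{g-r}{g-2}\,t_2\quad(r\geq 2)\,. \]
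Note that $2\leq r<g$ forces $g\geq 3$. Proposition~\ref{coefficients} now gives
\[ \begin{split} \frac{\h'_\LL(Z_{m,\alpha})}{g-r}={}&\frac{S\,\what^2}{8(g-1)^2d_k}+\frac{S+2T}{g}\,\h'_\LL(x_\alpha)\\
&+\frac{T}{6g(g-1)(g-2)d_k}\left(\varphi(X)-\frac{2g+1}{2g-2}\,\what^2\right), \end{split} \]
where the last term is omitted if $r=1$. As $S+2T=(\sum_i m_i)^2$, this is the asserted formula. \qed

\section{The difference surface and the theta divisor} \label{sec:theta}

We conclude by recovering the two formulae on which the applications in \cite{dj} rest.

\begin{cor}
Let $F=Z_{(1,-1),\alpha}$ be the difference surface, and let $\Theta$ be a symmetric theta divisor on $J$. Then
\begin{align*}
12g(g-1)\,d_k\,\h'_\LL(F)&=(3g-1)\,\what^2-2\,\varphi(X)\,,\\
24g\,d_k\,\h'_\LL(\Theta)&=\what^2+2\,\varphi(X)\,.
\end{align*}
\end{cor}

\begin{proof}
For every $g\geq 2$, Theorem~\ref{quadratic} gives $\h'_\LL(F)=2s_2-t_2$ and $s_2=\frac{g-2}{g-1}s_1$. The first formula then follows from Proposition~\ref{coefficients}.

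After enlarging $k$ we have $\Theta=Z_{(1,\ldots,1),\alpha}$, with $r=g-1$ and with $(g-1)\alpha$ a theta characteristic. Then $x_\alpha=0$, $S=g-1$ and $T=\binom{g-1}{2}$. For $g\geq 3$ Theorem~\ref{main} gives $b=1/(12g)$ and $a=1/(24g)$, as required. For $g=2$ it gives $48\,d_k\,\h'_\LL(\Theta)=6\,\what^2$. In this case $F=J$, so the first formula says that $2\,\varphi(X)=5\,\what^2$, and the second formula follows.
\end{proof}

\end{document}
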